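\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\camo}[1]{{\mathcal{C}_{#1}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title[The density property for Calogero--Moser spaces]{A Short Proof of the Density Property for Calogero--Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andrist's theorem that the Calogero--Moser spaces $\camo{n}$ have the algebraic density property. It consists of one induction on traces of words and one bracket identity, applied twice. Transitivity of the automorphism group is obtained as a by-product instead of being used, and no general criterion for the density property is needed.
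\end{abstract}

\maketitle

\section{Introduction}

Calogero--Moser spaces are completed phase spaces of particles on the complex line that interact through an inverse square potential. Their construction by Hamiltonian reduction is due to Kazhdan, Kostant and Sternberg \cite{KKS}, and their geometry as complex varieties was worked out by Wilson \cite{Wil}.

\begin{definition}[\cite{Wil}]
For $n \geq 1$, let $\widetilde{\camo{n}}$ be the set of pairs $(X,Y)$ of complex $n \times n$ matrices for which
\[
P := [X,Y] + \id
\]
has rank one. The \emph{Calogero--Moser space} is the quotient $\camo{n} := \widetilde{\camo{n}} \,/\!/\, \mathrm{GL}_n(\CC)$ by simultaneous conjugation. We write $R := \CC[\camo{n}]$ for its ring of regular functions.
\end{definition}

Andrist \cite{And} proved that $\camo{n}$ has the algebraic density property: every polynomial vector field on $\camo{n}$ is a Lie combination of complete polynomial vector fields. His proof applies a criterion of Kaliman and Kutzschebauch \cite{KK}, for which three things must be supplied. Homogeneity comes from the transitivity theorem of Berest and Wilson \cite{BW}, a generating tangent vector from a computation in Wilson's coordinates, and a compatible pair from a result on $\mathrm{SL}_2$-actions. Andrist, Draisma, Freudenburg, Huang and Kutzschebauch \cite{ADFHK} later derived the theorem from a general criterion for $\mathrm{SL}_2$-varieties.

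The route closest to ours can be assembled from three further sources. The space $\camo{n}$ has $\CC^2$ as a direct factor \cite{AH2}, the other factor is flexible, as noted in \cite{HKR}, and the product of a flexible Stein manifold with $\CC$ has the density property \cite[Theorem~3]{AFHKS}. This route still takes flexibility and the Kaliman--Kutzschebauch criterion as inputs.

\bigskip

The proof given here, see Theorem~\ref{thmdens}, uses neither of them. It quotes only two classical facts: invariants of matrices are generated by traces, and $\camo{n}$ is a smooth symplectic variety. The idea is to work with the whole pencil $X + sY$, $s \in \CC$, instead of $X$ and $Y$ alone. The functions $\tr (X+sY)^k$ generate $R$, so their Hamiltonian vector fields generate the module of all polynomial vector fields. Each of these fields is complete and annihilates $\tr(X+sY)$, and this is enough to obtain all its multiples as Lie combinations. No exceptional subvariety appears, so none has to be removed by automorphisms.

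The ingredients have predecessors. Lemma~\ref{lemgen} is a variant of known descriptions of $R$, see Etingof and Ginzburg \cite[Section~11]{EG}, and the reordering of words by the rank condition in its proof is used by Andrist and Huang \cite{AH1}. Ginzburg \cite{Gin} and Bocklandt and Le Bruyn \cite{BLB} span tangent spaces by the Hamiltonian fields of the traces of all words. The bracket identity \eqref{eqbracket} underlies the work of Anders\'en and Lempert \cite{AL} and the method of compatible pairs \cite{KK}. Our contribution is to combine these through the pencil into a direct proof.

\smallskip

Section~\ref{secflex} constructs the generating vector fields, Section~\ref{secdens} proves the theorem, and Section~\ref{secexample} writes out the fields for $n = 2$.

\section{Flexibility and transitivity}
\label{secflex}

We begin with the two facts that we quote.

\begin{theorem}[Procesi \cite{Pro}, Razmyslov \cite{Raz}]
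\label{thmtraces}
The algebra of conjugation-invariant polynomials in two $n \times n$ matrices $X, Y$ is generated by the traces of the words in $X$ and $Y$.
\end{theorem}

Since $\tr P = n \neq 0$, the set $\widetilde{\camo{n}}$ is given by the closed condition $\operatorname{rank} P \leq 1$. As $\mathrm{GL}_n(\CC)$ is reductive, every element of $R$ is the restriction of an invariant polynomial. Hence the traces of words generate $R$.

\begin{theorem}[\cite{KKS}, \cite{Wil}; see {\cite[Sections~1.4--1.5]{Eti}}]
\label{thmsympl}
The space $\camo{n}$ is a smooth connected affine variety of dimension $2n$. The bracket
\[
\{h,f\} = \sum_{i,j=1}^n \left( \frac{\partial h}{\partial X_{ij}} \frac{\partial f}{\partial Y_{ji}} - \frac{\partial h}{\partial Y_{ji}} \frac{\partial f}{\partial X_{ij}} \right)
\]
of invariant polynomials descends to $R$, where it is the Poisson bracket of an algebraic symplectic form on $\camo{n}$.
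\end{theorem}

For $s \in \CC$ we put $Z_s := X + sY$. Note that $[Z_s, Y] = [X,Y]$.

\begin{lemma}
\label{lemgen}
The functions $\tr Z_s^k$, $s \in \CC$, $k \geq 1$, generate the algebra $R$.
\end{lemma}

\begin{proof}
Let $A \subseteq R$ be the unital subalgebra that they generate. We show that
\[
\tr W \in A \quad \text{and} \quad \tr (WP) \in A
\]
for every word $W$ in $X$ and $Y$, by induction on its length $d$. For $d = 0$, both traces equal $n$. Let $d \geq 1$.

Suppose that $W = U XY V$ and $W' = U YX V$ are words of length $d$, so that $W - W' = UPV - UV$. Since $P$ has rank one, we have $PVP = \tr(VP) \, P$. Therefore
\begin{align*}
\tr W - \tr W' &= \tr(VUP) - \tr(UV), \\
\tr (WP) - \tr (W'P) &= \tr(UP) \tr(VP) - \tr(UVP).
\end{align*}
The right-hand sides lie in $A$ by induction. Thus, modulo the vector subspace $A$, neither $\tr W$ nor $\tr(WP)$ changes when the letters of $W$ are permuted.

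Now let $W$ be any word of length $d$, and let $S$ be the sum of its $N \geq 1$ distinct rearrangements. We have just seen that
\[
N \tr W \equiv \tr S \quad \text{and} \quad N \tr(WP) \equiv \tr(SP) \quad \text{modulo } A.
\]
But $S$ is a coefficient of $Z_s^d$, regarded as a polynomial in $s$, and
\[
\tr (Z_s^d P) = \tr ( Z_s^d \, [Z_s,Y] ) + \tr Z_s^d = \tr Z_s^d \in A \qquad \text{for all } s \in \CC.
\]
Interpolation in $s$ gives $\tr(SP) = \tr S \in A$, which completes the induction. By Theorem~\ref{thmtraces}, $A = R$.
\end{proof}

\begin{definition}
For $s \in \CC$ and $k \geq 0$, let $\Theta_{s,k} := \frac{1}{k+1} \{ \tr Z_s^{k+1}, \,\cdot\, \}$, a polynomial vector field on $\camo{n}$.
\end{definition}

The differential of $\frac{1}{k+1} \tr Z_s^{k+1}$ is $\tr ( Z_s^k \, (dX + s \, dY))$. Hence $\Theta_{s,k}$ is induced by the equations $\dot{X} = -s Z_s^k$, $\dot{Y} = Z_s^k$. They imply $\dot{Z}_s = 0$, so $\Theta_{s,k}$ is complete, with flow
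\begin{equation}
\label{eqflow}
(X,Y) \mapsto (X - t s Z_s^k, \; Y + t Z_s^k), \qquad t \in \CC.
\end{equation}

\begin{proposition}
\label{propspan}
The vector fields $\Theta_{s,k}$ generate the $R$-module of all polynomial vector fields on $\camo{n}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemgen} and the Leibniz rule, the differentials of the functions $\tr Z_s^{k+1}$ generate the $R$-module of polynomial $1$-forms. The symplectic form gives an isomorphism from this module onto the module of polynomial vector fields, and it sends $dh$ to $\{h, \cdot\,\}$.
\end{proof}

The next corollary is not needed for the density property. Recall that a smooth affine variety is \emph{flexible} if its tangent spaces are spanned by the vector fields of algebraic $\CC^+$-actions. The \emph{Calogero--Moser flows} are the maps $(X,Y) \mapsto (X, Y + tX^k)$ and $(X,Y) \mapsto (X + tY^k, Y)$.

\begin{cor}[\cite{BW}, \cite{And}]
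The space $\camo{n}$ is flexible, and the group generated by the Calogero--Moser flows acts transitively on it.
\end{cor}

\begin{proof}
The flows \eqref{eqflow} are algebraic $\CC^+$-actions, and their vector fields span every tangent space by Proposition~\ref{propspan}. They belong to the group in question, because \eqref{eqflow} is the conjugate of $(X, Y + tX^k)$ by $(X + sY, Y)$. By the inverse function theorem all orbits of this group are open, and $\camo{n}$ is connected.
\end{proof}

\section{Density property}
\label{secdens}

A vector field is called \emph{complete} if its flow exists for all complex times.

\begin{definition}[Varolin \cite{Var}]
A smooth complex affine variety has the \emph{algebraic density property} if its complete polynomial vector fields generate the Lie algebra of all its polynomial vector fields.
\end{definition}

Let $x := \frac{1}{n} \tr X$ and $y := \frac{1}{n} \tr Y$, and let $\mathcal{S}_n \subset \camo{n}$ be the subvariety $\{x = y = 0\}$. Adding scalar matrices to $X$ and $Y$ preserves $[X,Y]$ and commutes with conjugation. Therefore
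\[
(X,Y) \mapsto \big( (X - x \cdot \id, \; Y - y \cdot \id), \; x, \; y \big)
\]
is an isomorphism $\camo{n} \to \mathcal{S}_n \times \CC^2$. In particular $R = R_0[x,y]$ with $R_0 := \CC[\mathcal{S}_n]$. We denote the coordinate vector fields of the factor $\CC^2$ by $\partial_x$ and $\partial_y$.

\begin{theorem}
\label{thmdens}
For every $n \geq 1$, the Calogero--Moser space $\camo{n}$ has the algebraic density property.
\end{theorem}

\begin{proof}
Let $\mathfrak{L}$ be the Lie algebra generated by the polynomial vector fields
\begin{equation}
\label{eqlist}
y^j \partial_x, \qquad g \, \partial_y, \qquad y g \, \partial_y, \qquad \Theta_{s,k}, \qquad (x + sy) \, \Theta_{s,k},
\end{equation}
where $j, k \geq 0$, $g \in R_0[x]$ and $s \in \CC$. All of them are complete. The flows of the first three are $x \mapsto x + t y^j$, $y \mapsto y + tg$ and $y \mapsto e^{tg} y$, the other coordinates being fixed. The flow of the fourth is \eqref{eqflow}. It preserves $x + sy = \frac{1}{n} \tr Z_s$, so the flow of the fifth is \eqref{eqflow} with $t$ replaced by $t(x+sy)$.

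For any vector fields $\Xi, \Theta$ and any function $a$ with $\Theta(a) = 0$, the Leibniz rule gives
\begin{equation}
\label{eqbracket}
\Xi(a) \, \Theta = [\Xi, a \Theta] - [a \Xi, \Theta].
\end{equation}
First take $\Xi = g \, \partial_y$, $\Theta = y^j \partial_x$ and $a = y$. Then
\[
g y^j \partial_x = [g \, \partial_y, \; y^{j+1} \partial_x] - [y g \, \partial_y, \; y^j \partial_x] \in \mathfrak{L}.
\]
The products $g y^j$ span $R$, so $R \, \partial_x \subseteq \mathfrak{L}$.

Next let $f \in R$ be arbitrary, and take $\Xi = f \partial_x$, $\Theta = \Theta_{s,k}$ and $a = x + sy$. Then
\[
f \, \Theta_{s,k} = [f \partial_x, \; (x+sy) \, \Theta_{s,k}] - [(x+sy) f \partial_x, \; \Theta_{s,k}] \in \mathfrak{L}.
\]
By Proposition~\ref{propspan}, every polynomial vector field on $\camo{n}$ is a finite sum of fields $f \, \Theta_{s,k}$, and so belongs to $\mathfrak{L}$.
\end{proof}

Since the generators \eqref{eqlist} are explicit, the description of holomorphic automorphisms in \cite{And} follows as well. We use the following case of the Anders\'en--Lempert theorem.

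\begin{theorem}[\cite{AL}, \cite{FR}, \cite{Var}]
\label{thmAL}
Let $M$ be a Stein manifold, and let $\mathcal{F}$ be a family of complete holomorphic vector fields that generates a dense subalgebra of the Lie algebra of holomorphic vector fields on $M$. Then every holomorphic automorphism that is joined to the identity by a $C^1$ isotopy of holomorphic automorphisms is a locally uniform limit of finite compositions of flows of members of $\mathcal{F}$.
\end{theorem}

\begin{cor}[cf.\ \cite{And}]
Every holomorphic automorphism of $\camo{n}$ that is joined to the identity by such an isotopy is a locally uniform limit of finite compositions of the maps that send $(X,Y)$ to
\begin{gather*}
(X + tY, \, Y), \qquad (X, \, Y + tX^k), \qquad (X, \, Y + t x X^k), \\
(X + t y^j \cdot \id, \, Y), \qquad (X, \, Y + t g \cdot \id), \qquad (X, \, Y + (e^{tg} - 1) y \cdot \id),
\end{gather*}
where $t \in \CC$, $j, k \geq 0$ and $g \in R_0[x]$.
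\end{cor}

\begin{proof}
On a smooth affine variety the polynomial vector fields are dense in the holomorphic ones, so Theorem~\ref{thmAL} applies to the family \eqref{eqlist}. The flows of its first three members form the second row. The flows of the other two are the conjugates of $(X, Y + tX^k)$ and $(X, Y + txX^k)$ by $(X + sY, Y)$.
\end{proof}

\section{Example: vector fields on $\camo{2}$}
\label{secexample}

For $n = 2$, Proposition~\ref{propspan} can be checked by hand. Let $X_0, Y_0$ be the traceless parts of $X, Y$, and put $u = \tr X_0^2$, $v = \tr (X_0 Y_0)$ and $w = \tr Y_0^2$. It is classical that $u, v, w, x, y$ freely generate the invariants of two $2 \times 2$ matrices. Since $\det P = 1 + uw - v^2$, we have
\[
\camo{2} \cong \{ v^2 - uw = 1 \} \times \CC^2.
\]
Differentiating \eqref{eqflow} gives $\Theta_{s,0} = \partial_y - s \, \partial_x$ and
\[
\Theta_{s,1} - (x + sy) \, \Theta_{s,0} = (u \, \partial_v + 2v \, \partial_w) + 2s \, (w \, \partial_w - u \, \partial_u) - s^2 (2v \, \partial_u + w \, \partial_v).
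\]
The three fields in parentheses on the right span the tangent plane of the quadric at every point. Hence the five fields $\Theta_{0,0}$, $\Theta_{1,0}$, $\Theta_{-1,1}$, $\Theta_{0,1}$, $\Theta_{1,1}$ already generate the module of polynomial vector fields on $\camo{2}$.

\end{document}
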